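\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spann}{span}
\newcommand{\f}[1]{\mathfrak{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Compact Riemannian Manifolds\\ with Stable Homogeneous Geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A geodesic of a homogeneous Riemannian space $(M=G/H,g)$ is homogeneous if it is an orbit of a one-parameter subgroup of $G$, and $M$ is a GO-space if all its geodesics are homogeneous. We extend Euler's intermediate axis theorem to all compact homogeneous spaces of positive Euler characteristic: either $M$ is a GO-space, or it has a Lyapunov unstable homogeneous geodesic. The same alternative holds for every metric on a compact homogeneous space which is invariant under right translations by a maximal torus of $G$. We also prove that a space of positive Euler characteristic which is not a GO-space has infinitely many non-congruent closed geodesics which are not homogeneous, provided that $G$ has no factor of type $G_2$.
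\end{abstract}

\section{Introduction}

Let $(M=G/H,g)$ be a homogeneous Riemannian space of a compact connected Lie group $G$. A geodesic of $M$ is called {\bf homogeneous} if it is an orbit of a one-parameter subgroup of $G$. Following O.~Kowalski and L.~Vanhecke \cite{KV}, one calls $M$ a geodesic orbit space (shortly, {\bf GO-space}) if it has no other geodesics. We refer to \cite{BN} for the general theory.

The geodesic flow descends to the quotient $TM/G$, and homogeneous geodesics are the fixed points of this reduced flow. So it makes sense to ask which of them are stable in the sense of Lyapunov. In a GO-space the reduced flow is trivial, and all of them are stable.

The model example is the free rigid body, that is, the group $SO(3)$ with a left-invariant metric. Its homogeneous geodesics are the permanent rotations. Unless the three moments of inertia are equal, one of these rotations is unstable. Hence on $SO(3)$ the stability of all homogeneous geodesics forces every geodesic to be homogeneous.

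V.I.~Arnold \cite{Ar} began the study of the stability of permanent rotations on an arbitrary Lie group. For the multidimensional rigid body, which is integrable, the problem was treated by L.~Feh\'er and I.~Marshall \cite{FM} and by A.~Izosimov \cite{Iz}. A.K.~Nguyen and Yu.~Nikolayevsky \cite{NN} solved it for metric Lie algebras of dimension $3$ and for unimodular ones of dimension $4$. The Hamiltonian approach to GO-spaces was developed by G.Z.~T\'oth \cite{To} and B.~Jovanovi\'c \cite{Jo}.

Much is known about GO-spaces themselves. D.V.~Alekseevsky and A.~Arvanitoyeorgos \cite{AA} found all GO-metrics on flag manifolds, and D.V.~Alekseevsky and Yu.G.~Nikonorov \cite{AN} on all spaces of positive Euler characteristic. For simple $G$ the non-normal ones occur only on
\[
M_1=SO(2n+1)/U(n)\qquad\mbox{and}\qquad M_2=Sp(n)/U(1)\cdot Sp(n-1).
\]
Recently H.~Chen, Z.~Chen, Z.~Yan and F.~Zhu \cite{CCYZ} classified the GO-metrics on all homogeneous spaces of compact simple groups. These works start from a condition on \emph{every} geodesic.

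The goal of this paper is to show that the GO-property is already determined by two much thinner sets of geodesics, the homogeneous ones and the closed ones. We prove that \emph{a compact homogeneous space of positive Euler characteristic whose homogeneous geodesics are all stable is a GO-space}. No integrability or genericity of the metric is assumed. The result holds in the wider class of torus-invariant metrics (Theorem~\ref{main}). This class contains, for example, the left-invariant metrics on $G$ which are right-invariant under a maximal torus, and the diagonal metrics on Aloff--Wallach spaces. For spaces of positive Euler characteristic without factors $G_2$ we prove also that \emph{if all closed geodesics are homogeneous, then all geodesics are homogeneous} (Theorem~\ref{closed}).

We do not know whether these statements hold for all compact homogeneous spaces. Outside the torus-invariant class we prove instability only for an open dense set of left-invariant metrics on a group (Proposition~\ref{generic}). We also leave open the case of $G_2$ in Theorem~\ref{closed}.

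The plan of the proof is as follows. We take from \cite{AN} the idea of restricting the metric to totally geodesic orbits of subgroups of rank two. We cut these orbits down further by a Chevalley involution. What remains is a rigid body, a gyrostat, or a pair of coupled tops, and in these systems unstable motions can be written explicitly. One more system, of rank three, is needed for the groups $Sp(n)$. A short argument with root systems describes the metrics which contain none of these subsystems. Their geodesics are homogeneous up to a drift along a torus, and stability excludes the drift. We do not use the classification of \cite{AN}; it is recovered along the way.

Section~\ref{s2} contains notations and definitions. The restriction to totally geodesic orbits is explained in Section~\ref{s3}. Unstable geodesics are constructed in Section~\ref{s4}, and the main results are proved in Section~\ref{s5}.

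\section{Preliminaries and notations}\label{s2}

Throughout, $G$ is a compact connected Lie group and $H$ is a closed connected subgroup. We fix an $\Ad_G$-invariant Euclidean metric $b=\langle\cdot,\cdot\rangle$ on $\f g$ and the orthogonal decomposition $\f g=\f h+\f m$, and identify $\f m$ with the tangent space at $o=eH$. An invariant metric has the form $g=\langle C^{-1}\cdot,\cdot\rangle$, where $C$ is a positive symmetric $\Ad_H$-equivariant endomorphism of $\f m$.

The geodesics through $o$ are the curves $\gamma(t)=a(t)o$, where $a(0)=e$ and
\begin{equation}\label{euler}
a^{-1}\dot a=C\mu,\qquad \dot\mu=[\mu,C\mu],\qquad \mu(t)\in\f m,
\end{equation}
see \cite{Ar,Jo}. The second equation is the {\bf Euler equation}. It expresses the conservation of the momentum $\Ad_a\mu$, and it induces the reduced geodesic flow on $TM/G=\f m/H$. For a polynomial $f$ on $\f m$ we denote by $\dot f$ its derivative along the Euler vector field.

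\begin{lemma}\label{RE}
For $\mu\in\f m$ the following conditions are equivalent:
\begin{enumerate}\itemsep=0pt
\item[$i)$] the geodesic with $\mu(0)=\mu$ is homogeneous;
\item[$ii)$] $\dot f(\mu)=0$ for every $\Ad_H$-invariant polynomial $f$;
\item[$iii)$] $[\mu,C\mu]\in[\f h,\mu]$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $i)$ holds, then $\mu(t)$ stays in one $\Ad_H$-orbit, which gives $ii)$. Assume $ii)$. Since $\dot f$ is invariant together with $f$, all derivatives of the analytic function $f(\mu(t))$ vanish at $t=0$. Invariant polynomials separate orbits, so $\mu(t)\in\Ad_H\mu$, and $iii)$ follows. Finally, if $[\mu,C\mu]=[Z,\mu]$ with $Z\in\f h$, then $\mu(t)=\Ad_{\exp tZ}\mu$ and $a(t)=\exp t(C\mu+Z)\exp(-tZ)$ solve \eqref{euler}.
\end{proof}

\begin{definition}
A vector $\mu$ as in Lemma~\ref{RE} is called a {\bf relative equilibrium}. This vector and the corresponding homogeneous geodesic are {\bf stable} if for every neighbourhood $U$ of the orbit $\Ad_H\mu$ in $\f m$, all solutions of the Euler equation which start close enough to $\mu$ stay in $U$ for all $t\geq0$.
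\end{definition}

\begin{definition}
The metric $g$ is {\bf torus-invariant} if $H$ is normalized by a maximal torus $T$ of $G$ and $C$ commutes with $\Ad_T$.
\end{definition}

Recall that $\chi(G/H)>0$ if and only if $H$ contains a maximal torus of $G$. In this case every invariant metric is torus-invariant.

Let $g$ be torus-invariant. We denote by $R$ the root system of $(G,T)$ and by $\f g_\alpha=\f g_{-\alpha}\subset\f g$ the real root planes. They are pairwise inequivalent irreducible $T$-modules. Hence $R=R_H\sqcup R_M$, where $R_H$ is a closed symmetric subsystem, and
\[
\f h=(\f h\cap\f t)+\sum_{\alpha\in R_H}\f g_\alpha,\qquad
\f m=\f a+\f n,\qquad \f a=\f m\cap\f t,\qquad \f n=\sum_{\alpha\in R_M}\f g_\alpha .
\]
The operator $C$ preserves $\f a$ and acts on $\f g_\alpha$, $\alpha\in R_M$, as a scalar $y(\alpha)$. Since $C$ commutes with $\ad_{\f h}$,
\begin{equation}\label{module}
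\alpha\in R_M,\ \ \gamma\in R_H,\ \ \alpha+\gamma\in R\quad\Longrightarrow\quad \alpha+\gamma\in R_M,\ \ y(\alpha+\gamma)=y(\alpha).
\end{equation}
The coroots of $R_H$ lie in $\f h$, so $[\f a,\f h]=0$.

By a {\bf section} of $R$ we mean the intersection of $R$ with a subspace spanned by roots.

\begin{definition}\label{bad}
A section $R'$ of type $B_2$ is {\bf special} if $R'\cap R_H$ is one pair of opposite long roots. A section $R'$ is {\bf bad} in each of the following two cases:
\begin{enumerate}\itemsep=0pt
\item[$a)$] $R'$ is irreducible of rank two, it is not special, and $y$ is not constant on $R'\cap R_M$;
\item[$b)$] $R'=\{\pm2\epsilon_i,\ \pm\epsilon_i\pm\epsilon_j\}$ has type $C_3$, $R'\cap R_H=\{\pm2\epsilon_2,\pm2\epsilon_3\}$, the function $y$ takes one value $s$ on all short roots of $R'$, and $y(2\epsilon_1)=l\neq s$.
\end{enumerate}
\end{definition}

\section{Restriction to totally geodesic orbits}\label{s3}

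Let $S$ be a compact group of automorphisms of $\f g$ which preserves $b$ and $\f h$ and commutes with $C$. We denote its fixed subspaces by
\[
\f k=\f g^S,\qquad \f l=\f h^S,\qquad \f p=\f m^S,
\]
and by $L\subset K$ the connected subgroups with Lie algebras $\f l\subset\f k$. The space $\f p$ is invariant under the Euler flow, and the restricted equation is the Euler equation of $K/L$.

\begin{proposition}\label{restrict}
A vector $\mu\in\f p$ is a relative equilibrium of $K/L$ if and only if it is a relative equilibrium of $G/H$. If it is stable for $G/H$, then it is stable for $K/L$.
\end{proposition}

\begin{proof}
Averaging over $S$ shows that $[\f h,\nu]\cap\f p=[\f l,\nu]$ for all $\nu\in\f p$. This gives the first claim.

The group $S$ acts on the orbit $\mathcal O=\Ad_H\mu$. Its fixed point set $\mathcal O\cap\f p$ is a compact submanifold whose tangent space at $\nu$ is $[\f l,\nu]$. Hence $\Ad_L\mu$ is a connected component of $\mathcal O\cap\f p$. Choose disjoint neighbourhoods $U_1$, $U_2$ in $\f p$ of this component and of the union of the others, with $U_1$ as small as we like. A sufficiently small neighbourhood $U$ of $\mathcal O$ satisfies $U\cap\f p\subset U_1\cup U_2$. If $\mu$ is stable for $G/H$, a solution which starts in $\f p$ close to $\mu$ stays in $U\cap\f p$. By continuity it stays in $U_1$.
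\end{proof}

Let $g$ be torus-invariant and let $R'$ be a section. We will use two groups $S$. The first is $\Ad_{T'}$, where $T'\subset T$ is the connected common kernel of the roots from $R'$. For this group
\begin{equation}\label{levi}
\f k=\f t+\sum_{\alpha\in R'}\f g_\alpha .
\end{equation}
The second is generated by $\Ad_{T'}$ and a Chevalley involution $\sigma$, that is, an involutive automorphism with $\sigma|_{\f t}=-1$. It preserves every plane $\f g_\alpha$ and fixes in it a line, spanned by a unit vector $E_\alpha$. So $\sigma$ preserves $\f h$ and commutes with $C$, and for the second group
\begin{equation}\label{real}
\f k=\spann\{E_\alpha:\alpha\in R'\},\qquad \f l=\spann\{E_\alpha:\alpha\in R'\cap R_H\}.
\end{equation}
Here $\f k$ is the maximal compact subalgebra of the split real Lie algebra with root system $R'$. For the types $A_2$, $B_2$, $G_2$ it is $\f{so}(3)$, $\f{so}(3)+\mathbb R$ and $\f{so}(3)+\f{so}(3)$, respectively.

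\section{Unstable homogeneous geodesics}\label{s4}

\subsection{The rigid body}

We identify $\f{so}(3)$ with $(\mathbb R^3,\times)$. The following lemma is classical.

\begin{lemma}\label{top}
If $D=\diag(d_1,d_2,d_3)$ is not scalar, then the equation $\dot m=m\times Dm$ has an unstable equilibrium.
\end{lemma}

\begin{proof}
Let $d_2$ be the middle eigenvalue. If all $d_i$ are distinct, the linearization at $e_2$ has the positive eigenvalue $\sqrt{(d_2-d_1)(d_3-d_2)}$. If, say, $d_1=d_2$, then $\dot m=(d_3-d_1)m_3\,m\times e_3$, and the solution starting at $e_2+\varepsilon e_3$ goes around the axis $e_3$.
\end{proof}

\subsection{Sections of rank two}

In this and the next subsection the metric is torus-invariant.

\begin{proposition}\label{ranktwo}
If $R$ has a bad section $R'$ of rank two, then $M$ has an unstable homogeneous geodesic.
\end{proposition}

\begin{proof}
By Proposition~\ref{restrict} it is enough to find an unstable relative equilibrium for the pair \eqref{real}.

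\emph{Type $A_2$.} If $R'\cap R_H\neq\varnothing$, then $y$ is constant on $R'\cap R_M$ by \eqref{module}. Hence $R'\subset R_M$, and Lemma~\ref{top} applies.

\emph{Type $B_2$.} If $R'\cap R_H$ contains a short root or both pairs of long roots, then $y$ is constant on $R'\cap R_M$ by \eqref{module}. Since $R'$ is not special, again $R'\subset R_M$. Let $s_1$, $s_2$ be the values of $y$ on the short roots and $l\pm\delta$ its values on the long roots.

In $\f{so}(5)$ with the standard basis $e_{ij}$ we may take $\sigma=\Ad\diag(1,-1,1,-1,1)$. Then $\f k=\spann(e_{15},e_{35},e_{13})+\mathbb Re_{24}$, and the vectors $E_\alpha$ are proportional to $e_{15}$, $e_{35}$ and $e_{13}\pm e_{24}$. For $\mu=(m,c)\in\mathbb R^3+\mathbb R$ we get
\begin{equation}\label{gyro}
C\mu=(Dm+\delta c\,e_3,\ \delta m_3+lc),\qquad D=\diag(s_1,s_2,l),
\end{equation}
and $\dot m=m\times(Dm+\delta c\,e_3)$, $\dot c=0$. If $D$ is not scalar, we put $c=0$ and use Lemma~\ref{top}. If $D$ is scalar, then $\delta\ne0$ and $\dot m=\delta c\,m\times e_3$, so the equilibrium $(e_1,0)$ is unstable.

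\emph{Type $G_2$.} If $R'\cap R_H$ has rank two, it is all of $R'$, or the system $A_2$ of long roots, or $A_1+A_1$. In these cases $y$ is constant on $R'\cap R_M$ by \eqref{module}. So $R'\cap R_H$ consists of at most one pair of roots.

The long roots are the roots of $R'$ which are trivial on a certain element of $T$ of order three. Adding this element to $S$, we obtain the algebra $\f{so}(3)$ spanned by the long root vectors. If all long roots belong to $R_M$ and $y$ is not constant on them, we are done by Lemma~\ref{top}. If one long root belongs to $R_H$, then $y$ is constant on the other long roots by \eqref{module}. So we may assume that $y=l$ on all long roots of $R'\cap R_M$.

If now $R'\cap R_H=\{\pm\gamma\}$ with $\gamma$ short, then every other short root differs from a long root by $\pm\gamma$, and $y$ is constant. Hence $R'\cap R_H$ is empty or is one pair of long roots.

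The long root vectors span a simple subalgebra of $\f k=\f{so}(3)+\f{so}(3)$ which is not an ideal. So we can write $\f k=\mathbb R^3+\mathbb R^3$ in such a way that they are proportional to $(e_i,e_i)$. Up to a factor, $b=p|u|^2+q|v|^2$ with $p,q>0$, $p+q=1$. Each short root vector is orthogonal to the diagonal and commutes with one of the long root vectors. Therefore the short root vectors are proportional to $(qe_i,-pe_i)$. Let $s_i$ be the corresponding values of $y$, and put $D=\diag(s_i-l)\neq0$. With
\[
w=pu+qv,\qquad d=u-v
\]
we have $\mu=(u,v)=(w,w)+(qd,-pd)$ and $C\mu=l\mu+(qDd,-pDd)$. The Euler equation becomes
\begin{equation}\label{g2}
\dot u=q\,u\times Dd,\qquad \dot v=-p\,v\times Dd .
\end{equation}

Suppose first that $R'\subset R_M$. If $D$ is not scalar, we put $v=0$ and use Lemma~\ref{top}. If $D=\delta\cdot\mathbf 1$, then $\dot w=0$ and $\dot d=\delta\,w\times d$, so every equilibrium with $w=0$, $d\neq0$ is unstable.

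Suppose now that $\f l=\mathbb R(e_3,e_3)$. Then $\f p=\{w_3=0\}$, and $D=\diag(\delta,\delta,\delta')$ by \eqref{module}. In the variables
\[
U=p(u_1+iu_2),\qquad V=q(v_1+iv_2),\qquad z=pu_3=-qv_3
\]
the system \eqref{g2} reads
\begin{gather*}
\dot U=-i\delta z(U+V)-\frac{i(\delta'-\delta)}{p}\,zU,\qquad
\dot V=i\delta z(U+V)+\frac{i(\delta'-\delta)}{q}\,zV,\\
\dot z=-\delta\,\mathrm{Im}(\overline UV).
\end{gather*}
We restrict it to the invariant set $|pu|=|qv|=1$ and write $\overline UV=(1-z^2)e^{i\varphi}$. The two points $z=\pm1$ are equilibria fixed by $L$. The other $L$-orbits are parametrized by $(z,\varphi)$, and
\[
\dot z=(1-z^2)h'(\varphi),\qquad \dot\varphi=2z\,h(\varphi),\qquad
h(\varphi)=\delta\cos\varphi+\kappa,\qquad \kappa=\delta+\frac{\delta'-\delta}{2pq}.
\]
Since $D\neq0$, the function $h$ is not identically zero.

If $|\kappa|<|\delta|$, then $h$ has a zero $\varphi_1$ with $h'(\varphi_1)<0$. Along the line $\varphi=\varphi_1$ solutions run from $z=1$ to $z=-1$. So the equilibrium $z=1$ is unstable.

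If $|\kappa|\geq|\delta|$, we may replace $(z,h)$ by $(-z,-h)$ and $\varphi$ by $\varphi+\pi$, if necessary, to get $h=|\kappa|-|\delta|\cos\varphi$. The point $z=\varphi=0$ is a relative equilibrium. In the region $0<z<1$, $0<\varphi<\pi/2$ we have $h>0$ and $h'\geq0$. So $z$ and $\varphi$ do not decrease there, and $\dot\varphi\geq2z(0)h(\varphi(0))>0$. Every solution which starts in this region reaches $\varphi=\pi/2$, and the relative equilibrium is unstable.
\end{proof}

\subsection{A section of rank three}

A bad section of type $C_3$ contains no bad section of rank two, so it needs its own argument.

\begin{proposition}\label{rankthree}
If $R$ has a bad section of type $C_3$, then $M$ has an unstable homogeneous geodesic.
\end{proposition}

\begin{proof}
We pass to the subalgebra \eqref{levi}, whose semisimple part is $\f{sp}(3)$. The space $\f n\cap\f{sp}(3)$ consists of the quaternionic matrices
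\begin{equation}\label{sp3}
\mu=\begin{pmatrix}\nu&p&q\\-\bar p&0&r\\-\bar q&-\bar r&0\end{pmatrix},\qquad
p,q,r\in\mathbb H,\quad \nu\in\mathbb Rj+\mathbb Rk .
\end{equation}
The group $L$ acts on them by conjugation with diagonal matrices from $U(1)\times Sp(1)\times Sp(1)$. So the $i$-component of the quaternion $w=pr\bar q$ is $L$-invariant.

We have $C\mu=s\mu+N$ with $N=(l-s)\diag(\nu,0,0)$. The solution of the Euler equation is $\mu(t)=\Ad_{\exp(-tN)}\mu$, and hence
\[
w(t)=e^{-t(l-s)\nu}\,w\,e^{t(l-s)\nu}.
\]
The point $\nu=0$, $p=q=1$, $r=i$ is an equilibrium. If we replace $\nu=0$ by $\nu=\varepsilon j$, then $w(t)$ passes from $i$ to $-i$. So this equilibrium is unstable.
\end{proof}

\subsection{Generic left-invariant metrics}

The next statement does not assume torus invariance. It is not used later.

\begin{proposition}\label{generic}
On a non-abelian compact connected Lie group, the left-invariant metrics with an unstable homogeneous geodesic contain an open dense set.
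\end{proposition}

\begin{proof}
Let $\mathcal O$ be the adjoint orbit of a coroot, so that $\mathcal O=-\mathcal O$. The map $\mu\mapsto\mu\otimes\mu$ is an immersion of $\mathcal O$. By Sard's theorem, $E=\langle C\mu,\mu\rangle$ is a Morse function on $\mathcal O$ for an open dense set of operators $C$. Being even, such a function has at least two minima. Since $\mathcal O$ is connected, it also has a critical point of index one.

On $\mathcal O$ the Euler vector field is Hamiltonian, with Hamiltonian proportional to $E$. Its linearization at a critical point of index one is an operator with negative determinant on an even-dimensional space. So it has a positive eigenvalue.
\end{proof}

\section{Dynamical characterizations of GO-spaces}\label{s5}

\subsection{Metrics without bad sections}

In this subsection $g$ is a torus-invariant metric such that $R$ has no bad section.

\begin{proposition}\label{roots}
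Let $R^0$ be an irreducible component of $R$ such that $y$ is not constant on $R^0\cap R_M$. Then, up to the Weyl group, one of the following holds:
\begin{enumerate}\itemsep=0pt
\item[$i)$] $R^0$ has type $B_n$ and $R^0\cap R_H=\{\epsilon_i-\epsilon_j\}$ is the root system of $\f u(n)$;
\item[$ii)$] $R^0$ has type $C_n$ and $R^0\cap R_H$ is the root system of $\f{sp}(n-1)$.
\end{enumerate}
In both cases $y$ takes one value $s$ on the short roots and one value $l$ on the long roots of $R^0\cap R_M$.
\end{proposition}

\begin{proof}
We may assume that $R=R^0$ and $\f g$ is simple. In a special section all short roots have the same value of $y$, and only one pair of long roots lies in $R_M$. So for two non-orthogonal roots $\alpha,\beta\in R_M$ we have:
\begin{enumerate}\itemsep=0pt
\item[(A)] if $|\alpha|=|\beta|$, then $y(\alpha)=y(\beta)$;
\item[(B)] if $y(\alpha)\neq y(\beta)$, then $\alpha$ and $\beta$ span a special section.
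\end{enumerate}

Let $\f n_1$ be an eigenspace of $C|_{\f n}$ and $\f n_2\neq0$ the sum of the others. If $[\f n_1,\f n_2]=0$, then $\f n_1$ generates a non-zero ideal which commutes with $\f n_2$, and this is impossible. Hence two roots with different values of $y$ span an irreducible section, which must be special. Let $s\neq l$ be the values of $y$ on its short and long roots. The system $R$ has type $B_n$, $C_n$ or $F_4$, and in each of them all sections of type $B_2$ are conjugate.

\emph{Type $B_n$, $n\geq2$.} We may assume that $\epsilon_1-\epsilon_2\in R_H$, $y(\epsilon_1)=s$ and $y(\epsilon_1+\epsilon_2)=l$. Let $k\geq3$. Since
\[
\epsilon_1+\epsilon_2=(\epsilon_1+\epsilon_k)+(\epsilon_2-\epsilon_k),
\]
one of the two summands lies in $R_M$, and $y=l$ on it by (A). By \eqref{module} the same is true for one of the roots $\epsilon_1\pm\epsilon_k$. After changing the sign of $\epsilon_k$, this root is $\epsilon_1+\epsilon_k$. Now (B), applied to $\epsilon_1$ and $\epsilon_1+\epsilon_k$, gives $\epsilon_1-\epsilon_k\in R_H$. So $R_H$ contains all roots $\epsilon_i-\epsilon_j$, and $i)$ follows from \eqref{module}.

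\emph{Type $F_4$.} The previous argument applies to the subsystem $B_4\subset F_4$. It shows that all roots $\epsilon_i$ and $\epsilon_i+\epsilon_j$ lie in $R_M$, with values $s$ and $l$. Consider the short roots
\[
\beta_\pm=\tfrac12(\epsilon_1+\epsilon_2)\pm\tfrac12(\epsilon_3+\epsilon_4).
\]
Their sum and difference lie in $R_M$. So they span a non-special section of type $B_2$, and one of them lies in $R_M$ and has the value $l$. But it is not orthogonal to $\epsilon_1$, so its value is $s$ by (A). This is a contradiction.

\emph{Type $C_n$, $n\geq3$.} We may assume that $2\epsilon_2\in R_H$, $y(2\epsilon_1)=l$ and $y(\epsilon_1\pm\epsilon_2)=s$. For $k\geq3$ the roots $\epsilon_1\pm\epsilon_k$ have the sum $2\epsilon_1$. So one of them lies in $R_M$, and $y=s$ on it by (A). By (B), $2\epsilon_k\in R_H$, and both roots $\epsilon_1\pm\epsilon_k$ lie in $R_M$.

Suppose that one of the roots $\epsilon_j\pm\epsilon_k$, $2\leq j<k$, lies in $R_M$. Then both do by \eqref{module}, and $y=s$ on them by (A). In this case $\epsilon_1$, $\epsilon_j$, $\epsilon_k$ span a bad section of type $C_3$. Hence all these roots lie in $R_H$, and $ii)$ holds.
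\end{proof}

We put $\widetilde H=HT$. This is a compact connected group with Lie algebra $\widetilde{\f h}=\f h+\f a$. It acts on $\f m$, commutes with $C$ and fixes $\f a$ pointwise.

\begin{proposition}\label{tilde}
For every $\mu\in\f m$ we have $[\mu,C\mu]\in[\widetilde{\f h},\mu]$.
\end{proposition}

\begin{proof}
Write $\mu=Y+X$ with $Y\in\f a$, $X\in\f n$. Then $[\widetilde{\f h},\mu]=[\widetilde{\f h},X]$, and
\[
[\mu,C\mu]=[X,CY]+[Y+X,CX].
\]
The first term lies in $[\widetilde{\f h},X]$. Since $\widetilde{\f h}$ has maximal rank, it is the sum of the center of $\f g$ and of its intersections with the simple ideals. So for the second term we may assume that $X$ lies in one simple ideal. If $y$ is constant on the corresponding roots, this term is a multiple of $[Y,X]$.

Otherwise we are in one of the cases of Proposition~\ref{roots}. Let $X'$ and $X''$ be the components of $X$ in the short and in the long root planes. Then
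\[
[Y+X,CX]=l[Y,X]+(s-l)[Y+X'',X'].
\]
It suffices to find $Z\in\widetilde{\f h}$ such that
\[
[Z,X'']=0,\qquad [Z,X']=[Y+X'',X'].
\]
Note that $Y+X''$ acts on the sum of the short root planes as a skew-symmetric operator.

In type $C_n$ this sum is $\mathbb H^{n-1}$. The group $Sp(n-1)$ fixes $X''$ and is transitive on the spheres in $\mathbb H^{n-1}$, so $Z$ exists.

In type $B_n$ this sum is the standard $U(n)$-module $\mathbb C^n$. The element $Y$ acts on it as an imaginary scalar, and $X''$ acts as an antilinear skew-symmetric operator. Hence $\mathbb C^n$ is an orthogonal sum of complex planes, on which $X''$ is a multiple of an orthogonal quaternionic structure, and of complex lines, on which $X''=0$. The stabilizer of $X''$ in $U(n)$ contains the product of the groups $SU(2)$ of the planes and $U(1)$ of the lines. Each factor is transitive on the spheres of its summand, and $Y+X''$ preserves the summands. So $Z$ exists in this case too.
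\end{proof}

\subsection{The main theorems}

\begin{theorem}\label{main}
Let $(M=G/H,g)$ be a compact homogeneous space with a torus-invariant metric. All homogeneous geodesics of $M$ are stable if and only if $M$ is a GO-space.

In particular, this holds for every invariant metric if $\chi(M)>0$. In this case $M$ has an unstable homogeneous geodesic unless it is a product of normal homogeneous spaces and of spaces $SO(2n+1)/U(n)$, $Sp(n)/U(1)\cdot Sp(n-1)$ with arbitrary invariant metrics.
\end{theorem}

\begin{theorem}\label{closed}
Let $(M=G/H,g)$ be a compact homogeneous Riemannian space with $\chi(M)>0$, and assume that $G$ has no simple factor of type $G_2$. If $M$ is not a GO-space, then it has infinitely many closed geodesics which are not homogeneous and are pairwise non-congruent under $G$. Hence the following conditions are equivalent:
\begin{enumerate}\itemsep=0pt
\item[$i)$] all geodesics are homogeneous;
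\item[$ii)$] all closed geodesics are homogeneous;
\item[$iii)$] all homogeneous geodesics are stable.
\end{enumerate}
\end{theorem}

In both theorems, homogeneity and stability refer to the given group $G$. If $\chi(M)>0$, one may take for $G$ the full connected isometry group.

\subsection{Proof of Theorem~\ref{main}}

In a GO-space every solution of the Euler equation stays in one $\Ad_H$-orbit. So its distance to any other orbit is constant, and all relative equilibria are stable.

Conversely, assume that all relative equilibria are stable. By Propositions~\ref{ranktwo} and~\ref{rankthree}, $R$ has no bad section. By Proposition~\ref{tilde}, every $\widetilde H$-invariant polynomial on $\f m$ is a first integral of the Euler equation. In particular, the component $Y\in\f a$ of a solution is constant.

If $\chi(M)>0$, then $\widetilde H=H$ and $M$ is a GO-space. The list of factors is given by Proposition~\ref{roots}. The spaces in this list have no bad sections, so they are GO-spaces by Proposition~\ref{tilde}. This proves the second part of the theorem.

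In general it remains to pass from $\widetilde H$ to $H$. Call a non-zero complex polynomial $f$ on $\f n$ a \emph{semi-invariant} if $\widetilde H$ acts on it by a character. We regard $f$ as a polynomial on $\f m=\f a+\f n$. We claim that
\begin{equation}\label{drift}
\dot f=i\,\omega_f(Y)f
\end{equation}
for a real linear form $\omega_f$ on $\f a$.

Since $\widetilde H$ is connected, the irreducible factors of a semi-invariant are semi-invariants. So we may assume that $f$ is irreducible. The polynomial $f\bar f$ is $\widetilde H$-invariant, and hence
\[
\dot f\,\bar f+f\,\dot{\bar f}=0 .
\]
If $\bar f$ is proportional to $f$, then $\dot f=0$. Otherwise $f$ divides $\dot f$. The Euler vector field is homogeneous quadratic, so a comparison of the highest and of the lowest degrees shows that $\dot f/f$ is a linear form. By the last equation this form is purely imaginary. It is $T$-invariant, because $T$ commutes with the Euler flow, and so it vanishes on $\f n$. This proves \eqref{drift}.

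The torus $\widetilde H/H$ acts on the $H$-invariant polynomials on $\f n$. Therefore the algebra of $H$-invariant polynomials on $\f m$ is generated by the coordinates of $Y$ and by the $H$-invariant semi-invariants. By \eqref{drift} and Lemma~\ref{RE}, every vector $X\in\f n$ is a relative equilibrium.

Suppose that $\omega_f\neq0$ for some $H$-invariant semi-invariant $f$. Choose $X\in\f n$ and $Y\in\f a$ with $f(X)\neq0$ and $\omega_f(Y)\neq0$. Along the solution which starts at $X+\varepsilon Y$ we have
\[
f(\mu(t))=e^{i\varepsilon\omega_f(Y)t}f(X).
\]
For every $\varepsilon\neq0$ this function takes the value $-f(X)$, which contradicts the stability of $X$. Hence $\omega_f=0$ for all such $f$. All $H$-invariant polynomials are then first integrals, and $M$ is a GO-space by Lemma~\ref{RE}. \qed

\subsection{Proof of Theorem~\ref{closed}}

Here $\widetilde H=H$. If $M$ is not a GO-space, then $R$ has a bad section $R'$ by Proposition~\ref{tilde}. It has type $A_2$, $B_2$ or $C_3$. In the first two cases $R'\subset R_M$, as we saw in the proof of Proposition~\ref{ranktwo}.

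The number
\[
\rho=\langle C\mu,\mu\rangle/\langle\mu,\mu\rangle
\]
is constant along a geodesic, and it does not change under the action of $G$ or under an affine change of the parameter. So it is enough to find closed non-homogeneous geodesics with infinitely many values of $\rho$. By Proposition~\ref{restrict}, non-homogeneity can be checked in the subalgebra \eqref{levi} or \eqref{real}.

\begin{lemma}\label{closedtop}
Let $D=\diag(d_1,d_2,d_3)$ be positive, and let $d_1$ be strictly larger or strictly smaller than both $d_2$ and $d_3$. Then for infinitely many values of $\rho$ there is a non-constant periodic solution of $\dot m=m\times Dm$ such that the solution of $a^{-1}\dot a=Dm$ in $SU(2)$ is periodic and $m_3$ has mean value zero.
\end{lemma}

\begin{proof}
Let $d_*$ be the middle eigenvalue. For $\rho$ strictly between $d_1$ and $d_*$ the set
\[
\{m:\ |m|=1,\ \langle Dm,m\rangle=\rho,\ m_1>0\}
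\]
is a periodic orbit. The rotation by $\pi$ about $e_1$ preserves it and commutes with the flow, so $m_3$ has mean value zero. As $\rho\to d_*$, the orbit comes arbitrarily close to two opposite equilibria, and its period $\tau(\rho)$ tends to infinity.

By Montgomery's formula \cite{Mo}, if $a(0)=e$, then the image of $a(\tau)$ in $SO(3)$ is the rotation about $m(0)$ through the angle
\[
\theta(\rho)=\rho\,\tau(\rho)-\Omega(\rho),
\]
where $\Omega$ is the oriented spherical area enclosed by the orbit. Since $\Omega$ is bounded, $\theta$ is a continuous unbounded function. So $\theta\in2\pi\mathbb Q$ for infinitely many $\rho$, and for these values $a(t)$ is periodic.
\end{proof}

This settles type $A_2$. It also settles type $B_2$ when $s_1\neq s_2$. Indeed, one of $s_1$, $s_2$ is then strictly extreme among $s_1$, $s_2$, $l$, and we put $c=0$ in \eqref{gyro}. The central component $\delta m_3$ of the velocity has mean value zero, so the geodesics given by the lemma are closed.

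Two cases remain: type $B_2=C_2$ with $s_1=s_2=s$, and type $C_3$. We treat them in the algebra \eqref{levi}, whose semisimple part is $\f{sp}(n)$ with $n=2$ or $3$. For $n=3$ the space $\f p$ consists of the matrices \eqref{sp3}, and we put $\nu_1=\nu$. For $n=2$ it consists of the matrices
\[
\mu=\begin{pmatrix}\nu_1&p\\-\bar p&\nu_2\end{pmatrix},\qquad p\in\mathbb H,\quad \nu_1,\nu_2\in\mathbb Rj+\mathbb Rk .
\]
In both cases $C\mu=s\mu+N$, where $N$ is the diagonal matrix with entries $\kappa_i\nu_i$ (and zeros in the remaining places), and the constants $\kappa_i$ are not all zero. The solution of \eqref{euler} is
\[
\mu(t)=\Ad_{\exp(-tN)}\mu,\qquad a(t)=\exp(ts\mu)\exp(tN).
\]
Let $\pm\sqrt{-1}\,\lambda_1,\dots,\pm\sqrt{-1}\,\lambda_n$ be the eigenvalues of $\mu$ on $\mathbb C^{2n}$. The curve $a(t)$ is periodic whenever all numbers $s\lambda_k$ and $\kappa_i|\nu_i|$ are rational.

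The relative equilibria form an algebraic subset of $\f p$ by Lemma~\ref{RE}. This subset is proper, because in Section~\ref{s4} we found solutions in $\f p$ which do not stay in one orbit. We claim that the map
\[
F\colon\ \mu\mapsto(\lambda_k,|\nu_i|)
\]
is a submersion at some point of $\f p$.

For $n=2$ and real $p$ we have
\[
\lambda_1^2+\lambda_2^2=|\nu_1|^2+|\nu_2|^2+2p^2,\qquad
\lambda_1^2\lambda_2^2=p^4+2p^2\,\mathrm{Re}(\nu_1\nu_2)+|\nu_1|^2|\nu_2|^2 .
\]
The numbers $|\nu_1|$, $|\nu_2|$, $p$ and the angle between $\nu_1$ and $\nu_2$ can be varied independently, and the claim follows.

For $n=3$ put $\f l_0=\f u(1)+\f{sp}(1)+\f{sp}(1)$, so that $\f{sp}(3)=\f l_0+\f p$. If $\nu,p,q\neq0$, then no non-zero element of $\f l_0$ commutes with $\mu$. Passing to orthogonal complements, we get $\f p+[\f{sp}(3),\mu]=\f{sp}(3)$. So the conjugates of $\f p$ fill a set with non-empty interior, and $\f p$ contains regular elements.

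Choose a regular $\mu\in\f p$ with $\nu,p,q\neq0$ which is not a relative equilibrium. The gradients of the functions $\lambda_k$ on $\f{sp}(3)$ form a basis of the centralizer of $\mu$. A linear relation between the components of $dF$ would therefore give an element $W$ of this centralizer and a number $c$, not both zero, with $W-cN\in\f l_0$. If $c=0$, then $W\in\f l_0$, and so $W=0$. If $c\neq0$, then $[\mu,C\mu]=[\mu,N]\in[\f l_0,\mu]$, contrary to the choice of $\mu$. The claim is proved.

Hence there is a non-empty open set $U\subset\f p$ without relative equilibria on which $F$ is a submersion. The points of the open set $F(U)$ at which all numbers $s\lambda_k$ and $\kappa_i|\nu_i|$ are rational are dense in it, and each of them gives a closed non-homogeneous geodesic. The function
\[
\rho=s+\sum\kappa_i|\nu_i|^2\Big/\sum\lambda_k^2
\]
is continuous and not locally constant on $F(U)$, so it takes infinitely many values at these points. This proves the first statement of the theorem. The equivalence of $i)$, $ii)$ and $iii)$ follows from it and from Theorem~\ref{main}. \qed

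\begin{thebibliography}{99}\itemsep=0pt

\bibitem{AA} Alekseevsky D., Arvanitoyeorgos A., Riemannian flag manifolds with homogeneous geodesics, {\it Trans. Amer. Math. Soc.} {\bf 359} (2007), 3769--3789.

\bibitem{AN} Alekseevsky D.V., Nikonorov Yu.G., Compact Riemannian manifolds with homogeneous geodesics, {\it SIGMA} {\bf 5} (2009), 093.

\bibitem{Ar} Arnold V.I., Sur la g\'eom\'etrie diff\'erentielle des groupes de Lie de dimension infinie et ses applications \`a l'hydrodynamique des fluides parfaits, {\it Ann. Inst. Fourier} {\bf 16} (1966), 319--361.

\bibitem{BN} Berestovskii V.N., Nikonorov Yu.G., Riemannian manifolds and homogeneous geodesics, Springer, Cham, 2020.

\bibitem{CCYZ} Chen H., Chen Z., Yan Z., Zhu F., Classification of $G$-g.o. metrics on compact homogeneous spaces $G/H$ with $G$ simple, arXiv:2611.15336.

\bibitem{FM} Feh\'er L., Marshall I., Stability analysis of some integrable Euler equations for $SO(n)$, arXiv:math-ph/0203053.

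\bibitem{Iz} Izosimov A., Stability of relative equilibria of multidimensional rigid body, arXiv:1203.3985.

\bibitem{Jo} Jovanovi\'c B., Geodesic flows on Riemannian g.o. spaces, arXiv:1105.3651.

\bibitem{KV} Kowalski O., Vanhecke L., Riemannian manifolds with homogeneous geodesics, {\it Boll. Un. Mat. Ital. B (7)} {\bf 5} (1991), 189--246.

\bibitem{Mo} Montgomery R., How much does the rigid body rotate? A Berry's phase from the 18th century, {\it Amer. J. Phys.} {\bf 59} (1991), 394--398.

\bibitem{NN} Nguyen A.K., Nikolayevsky Yu., Stability of geodesic vectors in low-dimensional Lie algebras, arXiv:2202.11894.

\bibitem{To} T\'oth G.Z., On Lagrangian and Hamiltonian systems with homogeneous trajectories, arXiv:1003.1495.

\end{thebibliography}

\end{document}
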